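\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\mat}[1]{\mathcal{M}_{n}(#1)}
\newcommand{\symmat}[1]{\mathcal{M}^s_{n}(#1)}
\newcommand{\asymmat}[1]{\mathcal{M}^{as}_{n}(#1)}

\title[Fluctuations in rotationally invariant ensembles]{A short proof
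of Gaussian fluctuations in rotationally invariant random matrix
ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the multivariate central
  limit theorems of E.\ and M.\ Meckes, with rate $1/n$, for traces of
  powers of rotationally invariant random matrices.  A Taylor expansion
  in the norm of the matrix reduces the problem to the Gaussian
  ensembles.  There a single integration by parts argument gives normal
  approximation for general, Hermitian, and antisymmetric matrices at
  once.  Only means and covariances need to be computed separately.
\end{abstract}

\maketitle

\section{Introduction}

A random matrix in a real-linear space $V$ of $n\times n$ matrices is
called rotationally invariant if its law is preserved by every linear
Hilbert--Schmidt isometry of $V$.  The basic examples are the classical
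Gaussian ensembles and the fixed trace ensembles, which are uniform on a
sphere.  E.\ and M.\ Meckes \cite{MM} showed that if the norm of such a
matrix is sufficiently concentrated, then the traces of its powers have
jointly Gaussian fluctuations, up to an error of order $1/n$.

The proof in \cite{MM} constructs an exchangeable pair from small random
rotations, computes its conditional moments by integrating over the
orthogonal group, and estimates the resulting random error terms for
each space in turn.  It rests on two outside results: an abstract normal
approximation theorem for exchangeable pairs \cite{EM,DoSt}, and a
concentration theorem for noncommutative polynomials \cite{MeSz}.  For
the Hermitian Gaussian ensembles, where the central limit theorem goes
back to Johansson \cite{Johansson}, Grzybowski and M.\ Meckes
\cite{GrMe} have given a streamlined proof of the $1/n$ rate, which uses
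the same two results; see also \cite{LaLeWe,AnHeMaPo} for
$\beta$-ensembles.  For non-Hermitian matrices with independent entries
we refer to \cite{RiSi,NoPe}.

The proof below uses neither of those results, and no exchangeable pair.
Its starting point is that the law of the norm can be changed at a cost
of $O(1/n)$, so that the matrix may be taken to be Gaussian.  Approximate
normality then follows from crude upper bounds on two derivatives of
$x\mapsto\tr x^p$, and these bounds are the same in every subspace.  The
particular space enters only through the first two moments of the
Gaussian traces.  Everything is derived from Gaussian integration by
parts and elementary estimates.

The individual tools are not new.  The Gaussian step is Chatterjee's
second order Poincar\'e argument \cite{Chatterjee} (see also
\cite{NoPeRe}), with the Stein equation replaced by the usual
interpolation, as in \cite[Chapter 6]{NoPe-book}.  The moments are found
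by counting walks, as in \cite{NoPe}, and from a loop equation, as in
\cite{Johansson}; our derivation of the Catalan numbers follows
\cite{MM,GrMe}.  Polar coordinates have long been used to relate fixed
trace and Gaussian ensembles \cite{ACMV}, and are used in \cite{MM} to
estimate moments.  What we add is the comparison of distributions in
Lemma \ref{L:radial}, which allows these Gaussian tools to replace the
rest of the argument of \cite{MM} with no loss in the hypotheses or the
rate.

\medskip

We now fix notation and state the results.  The space $V$ is one of
$\mat{\C}$, $\mat{\R}$ (all matrices), $\symmat{\C}$, $\symmat{\R}$
(Hermitian matrices), or $\asymmat{\C}$, $\asymmat{\R}$ (antihermitian
matrices), with inner product $\inprod{x}{y}=\Re\tr(xy^*)$ and
associated norm $\norm{x}$.  The operator norm is $\norm{x}_{op}$.
Throughout, $X$ is a rotationally invariant random matrix in $V$.  For
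$j=1$ or $2$, we say that $X$ satisfies $(H_j)$ if
\[
  \E\norm{X}^2=n
  \qquad\text{and}\qquad
  t_k(X):=\abs{n^{-k/2}\,\E\norm{X}^k-1}\le\frac{\alpha_k}{n^j}
  \quad\text{for each }k\in\N.
\]
Write $W_p(x)=\tr x^p$ and, for a fixed $m\ge3$, $W=(W_1,\dots,W_m)$.
Unless stated otherwise, constants in $O$ terms depend only on $m$ and
$\alpha_1,\dots,\alpha_m$.  Let $c_p=0$ for odd $p$, and let
$c_{2r}=\frac{1}{r+1}\binom{2r}{r}$ be the $r$th Catalan number.

\begin{thm}\label{T:means}
  Suppose that $X$ satisfies $(H_1)$, and let $1\le p\le m$.  If $p$ is
  odd then $\E W_p(X)=0$.  If $p$ is even then
  \[
    \E W_p(X)=\begin{cases}
      0 & \text{if } V=\mat{\C},\\
      1+O(1/n) & \text{if } V=\mat{\R},\\
      nc_p+O(1) & \text{if } V=\symmat{\C}\text{ or }\symmat{\R},\\
      (-1)^{p/2}nc_p+O(1) & \text{if } V=\asymmat{\C}\text{ or }\asymmat{\R}.
    \end{cases}
  \]
\end{thm}

For a real-valued $C^2$ function $f$ on $\R^k$ or on $\C^k=\R^{2k}$, put
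$M_1(f)=\sup\abs{\nabla f}$ and $M_2(f)=\sup\norm{\hess f}_{op}$.  We
write $N_\Sigma$ for a centered real Gaussian vector with covariance
matrix $\Sigma$.

\begin{thm}\label{T:nonnormal}
  Suppose that $X$ satisfies $(H_1)$, and let $\Sigma=\diag(1,\dots,m)$.
  \begin{enumerate}
  \item If $V=\mat{\C}$ and $\zeta$ is a standard complex Gaussian
    vector in $\C^m$, then for $f\in C^2(\C^m)$,
    \[
      \bigl|\E f(W(X))-\E f(\Sigma^{1/2}\zeta)\bigr|
      =O\Bigl(\frac{M_2(f)}{n}\Bigr),
    \]
    where the constant depends only on $m$, $\alpha_1$, and
    $\alpha_{2m}$.
  \item If $V=\mat{\R}$, then for $f\in C^2(\R^m)$,
    \[
      \bigl|\E f(W(X)-\E W(X))-\E f(N_\Sigma)\bigr|
      =O\Bigl(\frac{M_1(f)+M_2(f)}{n}\Bigr).
    \]
  \end{enumerate}
\end{thm}

In the remaining spaces the even traces are of order $n$, so that
fluctuations of $\norm{X}$ remain visible in the limit.  They are removed
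by passing to
\begin{equation}\label{E:Z}
  Z_p(X)=W_p(X)-\E W_p(X)-\frac{p\,\E W_p(X)}{2n}\bigl(\norm{X}^2-n\bigr).
\end{equation}
Given $J\subseteq\{1,\dots,m\}$ and $\beta\in\{1,2\}$, let
$Z(X)=(Z_p(X))_{p\in J}$, and let $A$ and $B$ be the matrices indexed by
$J$ with entries
\[
  a_{pq}=\begin{cases}
    p & \text{if } q=p,\\
    -2p\,c_{p-2-q} & \text{if } q\le p-2,\\
    0 & \text{otherwise},
  \end{cases}
  \qquad\qquad
  b_{pq}=\frac{2pq}{\beta}\,(c_{p+q-2}-c_pc_q).
\]

\begin{thm}\label{T:hermitian}
  Let $V=\symmat{\C}$ and $\beta=2$, or $V=\symmat{\R}$ and $\beta=1$.
  Let $J=\{1,\dots,m\}\setminus\{2\}$ and $\Sigma=A^{-1}B$.  Then
  $\Sigma$ is symmetric and positive semidefinite, and if $X$ satisfies
  $(H_2)$, then for $f\in C^2(\R^J)$,
  \[
    \bigl|\E f(Z(X))-\E f(N_\Sigma)\bigr|
    =O\Bigl(\frac{M_1(f)+M_2(f)}{n}\Bigr).
  \]
\end{thm}

Multiplication by $i$ carries this result over to $\asymmat{\C}$.  The
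last case is stated in \cite{MM} without proof.

\begin{thm}\label{T:antisymmetric}
  Let $V=\asymmat{\R}$, $\beta=1$, and $J=\{4,6,\dots,m\}$ with $m$
  even.  Then the conclusions of Theorem \ref{T:hermitian} hold with
  $\Sigma=DA^{-1}BD$, where $D=\diag((-1)^{p/2})_{p\in J}$.
\end{thm}

\noindent\emph{Remarks:} These are Theorems 1, 2, 4, and 5 of the arXiv
version of \cite{MM}, with the following necessary corrections.
\begin{enumerate}
\item The constant in Theorem \ref{T:nonnormal}(1) is said there to
  depend only on $m$ and $\alpha_1,\dots,\alpha_m$.  But for
  $f(z)=\abs{z_m}^2$ and fixed $n$, $\E f(W(X))$ is a positive multiple
  of $\E\norm{X}^{2m}$, which those parameters do not control.
\item Theorem \ref{T:hermitian} is stated there with $\beta=1$ for both
  spaces, although the proof has the correct normalization.  For the
  GUE, $\tr X$ is exactly standard normal, which forces $\beta=2$.
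\item The version of Theorem \ref{T:antisymmetric} there has an extra
  sign $(-1)^{p/2}$ in the last term of \eqref{E:Z}, which would make
  the limit depend on the law of $\norm{X}$.  Its covariance formula
  also differs from ours by a sign and a factor of $2$.  For $m=6$ that
  formula gives unequal off-diagonal entries $-24$ and $-8$; the correct
  value is $-48$.
\end{enumerate}

Section \ref{S:framework} reduces all four theorems to the computation
of Gaussian means and covariances.  That computation is done in section
\ref{S:general} for unrestricted matrices, and in section
\ref{S:hermitian} for all the other spaces together.

\section{Common framework: The Gaussian ensemble}\label{S:framework}

Let $d=\dim_\R V$.  Since $V\ne\{0\}$, we have $d\ge n^2/4$ in every
case, and this is the only property of $V$ used in this section.  Let
$G$ be the centered Gaussian matrix in $V$ whose coordinates in an
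orthonormal basis are independent with variance
\[
  s=n/d\le4/n,
\]
so that $\E\norm{G}^2=n$.  All derivatives are taken within $V$.
Gaussian integration by parts states that
\begin{equation}\label{E:ibp}
  \E\inprod{G}{\Phi(G)}=s\,\E\dv\Phi(G)
\end{equation}
for any $C^1$ map $\Phi:V\to V$ with polynomially bounded derivative.

We first recall two classical consequences.  Let $G'$ be an independent
copy of $G$ and put $G_t=tG+\sqrt{1-t^2}\,G'$.  If $F:V\to\R$ is a
polynomial and $g:V\to\R$ is $C^1$ with polynomially bounded gradient,
then
\begin{equation}\label{E:cov}
  \cov\bigl(F(G),g(G)\bigr)
  =s\int_0^1\E\inprod{\nabla F(G_t)}{\nabla g(G)}\,dt.
\end{equation}
Indeed, the left side is the integral over $(0,1)$ of
\[
  \frac{d}{dt}\E\bigl[F(G_t)g(G)\bigr]
  =\E\Bigl[g(G)\Bigl\langle\nabla F(G_t),\,
  G-\frac{t}{\sqrt{1-t^2}}\,G'\Bigr\rangle\Bigr].
\]
On applying \eqref{E:ibp} in $G$ and in $G'$, the two terms
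$\pm st\,\E[g(G)\Delta F(G_t)]$ cancel, leaving \eqref{E:cov}.  Taking
$g=F$ and using the Cauchy--Schwarz inequality gives the Poincar\'e
inequality
\begin{equation}\label{E:poincare}
  \var F(G)\le s\,\E\norm{\nabla F(G)}^2 .
\end{equation}

By a \emph{centered trace} we mean a real linear combination, with
$O(1)$ coefficients, of the real and imaginary parts of the polynomials
$W_p-\E W_p(G)$, $1\le p\le m$.

\begin{lemma}\label{L:bounds}
  We have $\E W_p(G)=O(n)$ for $p\le m$, and every centered trace $F$
  satisfies
  \[
    \E\norm{\nabla F(G)}^4=O(n^2),\qquad
    \E\norm{\hess F(G)}_{op}^4=O(1),\qquad
    \E F(G)^4=O(1).
  \]
\end{lemma}

\begin{proof}
  Each moment of $\norm{G}_{op}$ is bounded in $n$, by the standard net
  argument.  Namely, the unit sphere of $\C^n$ has a $\frac14$-net with
  at most $9^{2n}$ points, and $\norm{G}_{op}\le2\max\inprod{G}{uv^*}$
  over $u,v$ in the net.  Each $\inprod{G}{uv^*}$ is a centered Gaussian
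  of variance at most $4/n$, so
  $\Prob[\norm{G}_{op}>t]\le9^{4n}e^{-nt^2/32}\le e^{-t^2/64}$ for
  $t\ge24$.

  The first two derivatives of $W_p$ at $x$, in a direction $y$ with
  $\norm{y}=1$, satisfy
  \[
    \abs{p\tr(x^{p-1}y)}\le p\sqrt n\norm{x}_{op}^{p-1},
    \qquad
    \Bigl|p\sum_{j+k=p-2}\tr(x^jyx^ky)\Bigr|\le p(p-1)\norm{x}_{op}^{p-2}.
  \]
  Together with $\abs{W_p(x)}\le n\norm{x}_{op}^p$, this proves all but
  the last claim.  Now \eqref{E:poincare} gives $\E F^2=O(1)$, and,
  applied to $F^2$,
  \[
    \E F^4\le(\E F^2)^2+4s\,\E\bigl[F^2\norm{\nabla F}^2\bigr]
    \le O(1)+O(1)\,(\E F^4)^{1/2}.
  \]
  Hence $\E F^4=O(1)$.
\end{proof}

\begin{prop}\label{P:gaussian}
  Let $F=(F_1,\dots,F_k)$ be a vector of $k\le2m$ centered traces, and
  let $\Sigma=[\sigma_{pq}]$ be a covariance matrix such that
  $\E[F_p(G)F_q(G)]=\sigma_{pq}+O(1/n)$.  Then for $f\in C^2(\R^k)$,
  \[
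    \abs{\E f(F(G))-\E f(N_\Sigma)}=O\bigl(M_2(f)/n\bigr).
  \]
\end{prop}

\begin{proof}
  Define
  \[
    T_{pq}=s\int_0^1\inprod{\nabla F_p(G_t)}{\nabla F_q(G)}\,dt .
  \]
  This is a polynomial in $(G,G')$, and its mean is $\E[F_p(G)F_q(G)]$
  by \eqref{E:cov}.  The linear map $(G,G')\mapsto G_t$ has norm one, so
  the gradient of $T_{pq}$ on $V\times V$ has length at most
  \[
    s\int_0^1\Bigl(\norm{\hess F_p(G_t)}_{op}\norm{\nabla F_q(G)}
    +\norm{\nabla F_p(G_t)}\norm{\hess F_q(G)}_{op}\Bigr)\,dt .
  \]
  Since $G_t$ has the law of $G$, Lemma \ref{L:bounds} shows that this
  is $O(s\sqrt n)$ in $L_2$.  By \eqref{E:poincare} on $V\times V$,
  $\var T_{pq}=O(s^3n)=O(n^{-2})$.  Thus
  $\E\abs{T_{pq}-\sigma_{pq}}=O(1/n)$.

  We may assume $M_2(f)<\infty$.  Take $N=N_\Sigma$ independent of
  $(G,G')$, and put $\xi_u=\sqrt u\,F(G)+\sqrt{1-u}\,N$.  For $0<u<1$,
  \[
    \frac{d}{du}\E f(\xi_u)
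    =\frac12\sum_p\E\Bigl[\partial_pf(\xi_u)
    \Bigl(\frac{F_p(G)}{\sqrt u}-\frac{N_p}{\sqrt{1-u}}\Bigr)\Bigr]
    =\frac12\sum_{p,q}
    \E\bigl[\partial_{pq}f(\xi_u)\,(T_{pq}-\sigma_{pq})\bigr].
  \]
  Here we applied \eqref{E:cov} to the first term, conditionally on $N$,
  and integrated the second by parts in $N$.  The right side is
  $O(M_2(f)/n)$, and it remains to integrate over $u$.
\end{proof}

We now compare $X$ with $G$.  By rotational invariance we may take
\[
  X=RU,\qquad G=\rho U,
\]
where $U$ is uniform on the sphere of radius $\sqrt n$ in $V$, and
$R,\rho\ge0$ are independent of $U$.  Thus $t_k(X)=\abs{\E R^k-1}$.

The matrix $G$ itself satisfies $(H_2)$, with constants depending only
on $k$.  Indeed, $d\rho^2$ has the $\chi^2_d$ distribution, so for
$k\ge2$,
\[
  1\le(\E\rho^k)^2\le\E\rho^{2k}
  =\prod_{j=0}^{k-1}\Bigl(1+\frac{2j}{d}\Bigr)=1+O(n^{-2}),
\]
while $2(1-\E\rho)=\E(\rho-1)^2\le\E(\rho^2-1)^2=2/d$.  For odd $p$ the
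means of $W_p(X)$, $W_p(G)$, and $W_p(U)$ vanish by symmetry.  For even
$p$, homogeneity and $(H_1)$ give
\begin{equation}\label{E:means}
  \E W_p(X)=\frac{\E R^p}{\E\rho^p}\,\E W_p(G)
  =\bigl(1+O(1/n)\bigr)\,\E W_p(G).
\end{equation}

\begin{lemma}\label{L:radial}
  \leavevmode
  \begin{enumerate}
  \item If $X$ satisfies $(H_2)$, then $\E\abs{Z_p(X)-Z_p(G)}=O(1/n)$
    for $1\le p\le m$.
  \item If $X$ satisfies $(H_1)$ and $\E W(G)=O(1)$, then for any $C^2$
    function $f$,
    \[
      \bigl|\E f(W(X)-\E W(X))-\E f(W(G)-\E W(G))\bigr|
      =O\Bigl(\frac{M_1(f)+M_2(f)}{n}\Bigr).
    \]
  \item If moreover $\E W(G)=0$, then the left side in (2) is
    $O(M_2(f)/n)$, with a constant depending only on $m$, $\alpha_1$,
    and $\alpha_{2m}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $G$ is a special case of $X$, it suffices to compare $X$ with
  $U$.  We use the hypotheses through the Taylor remainder
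  \[
    \phi_k(r)=r^k-1-k(r-1)=(r-1)^2\sum_{j=0}^{k-2}(k-1-j)\,r^j,
  \]
  which is nonnegative for $r\ge0$ and satisfies
  \begin{equation}\label{E:phi}
    \E\phi_k(R)\le t_k(X)+k\,t_1(X).
  \end{equation}
  Put $\nu=\E W(U)$ and $S=W(U)-\nu$.  Then
  $W_p(G)=\rho^pS_p+\rho^p\nu_p$, and the two summands are uncorrelated.
  As $\E\rho^k\ge1$ for $k\ge2$, Lemma \ref{L:bounds} gives
  \[
    \abs{\nu_p}\le\abs{\E W_p(G)}=O(n),
    \qquad
    \E\abs{S_p}^2\le\var W_p(G)=O(1).
  \]

  For part (1), substituting $X=RU$ in \eqref{E:Z} yields
  \[
    Z_p(X)-S_p=(R^p-1)S_p+\nu_p\Bigl[\phi_p(R)-\tfrac p2\phi_2(R)
    +(1-\E R^p)\bigl(1+\tfrac p2(R^2-1)\bigr)\Bigr].
  \]
  By \eqref{E:phi} and $(H_2)$, the bracket is $O(n^{-2})$ in $L_1$, and
  \[
    \E\abs{R^p-1}\le\E\phi_p(R)+p\bigl(\E\phi_2(R)\bigr)^{1/2}=O(1/n).
  \]
  Since $R$ and $S$ are independent, $\E\abs{Z_p(X)-S_p}=O(1/n)$.

  For part (2), let $K=M_1(f)+M_2(f)$ and $k=m$.  For part (3), let
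  $K=M_2(f)$ and $k=2m$; since all the vectors are centered, we may
  subtract a linear function from $f$ and so assume that
  $\abs{\nabla f(z)}\le K\abs{z}$.  We have $\E W(X)-\nu=O(1/n)$ in part
  (2), and $\E W(X)=\nu=0$ in part (3).  In both cases it is therefore
  enough to show that
  \[
    \E h(R)-h(1)=O(K/n),
    \qquad\text{where }\ h(r)=\E f\bigl(W(rU)-\nu\bigr).
  \]
  Now $W_p(rU)=r^pW_p(U)$ and $\E\abs{W(U)}^2=O(1)$.  By the chain rule,
  $h'$ and $h''$ are $O(K)$ on $[0,2]$, and by the bound on $\nabla f$,
  $h(r)-h(1)=O(Kr^k)$ for $r\ge2$.  Since $\phi_k(r)\ge(r-1)^2$ for all
  $r\ge0$ and $\phi_k(r)\ge r^k/4$ for $r\ge2$, it follows that
  \[
    h(r)-h(1)=h'(1)(r-1)+O\bigl(K\phi_k(r)\bigr)
    \qquad\text{for all }r\ge0.
  \]
  Setting $r=R$, taking expectations, and using \eqref{E:phi}, we obtain
  \[
    \E h(R)-h(1)=O\bigl(K(t_1(X)+t_k(X))\bigr)=O(K/n).\qedhere
  \]
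\end{proof}

\noindent\emph{Remark:} Under $(H_1)$, $\E\abs{R-1}$ can be of order
$n^{-1/2}$.  The rate $1/n$ in parts (2) and (3) comes from averaging
the linear term before taking absolute values.  The corresponding
estimate in \cite[Section 3]{MM} goes through the standard deviation of
a power of $R$, and as written gives only $n^{-1/2}$ under this
hypothesis.

\section{Rotationally invariant ensembles in $\mat{\C}$ and
$\mat{\R}$}\label{S:general}

In these spaces the entries of $G$ are independent and centered, with
$\E\abs{G_{jk}}^2=1/n$.  For complex random variables we write
$\cov(\xi,\xi')=\E[\xi\overline{\xi'}]-\E\xi\,\E\overline{\xi'}$.

\begin{lemma}\label{L:ginibre}
  If $V=\mat{\C}$ or $\mat{\R}$, then for $1\le p,q\le m$,
  \[
    \cov\bigl(W_p(G),W_q(G)\bigr)=p\,\delta_{pq}+O(1/n).
  \]
  If $V=\mat{\R}$ and $p$ is even, then $\E W_p(G)=1+O(1/n)$.
\end{lemma}

\begin{proof}
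  By symmetry the covariance vanishes if $p+q$ is odd, so let $p+q=2r$.
  Write $W_p(G)=\sum_\gamma G_\gamma$, where $\gamma=(i_1,\dots,i_p)$
  runs over closed walks on $\{1,\dots,n\}$ and
  $G_\gamma=G_{i_1i_2}\cdots G_{i_pi_1}$.  Each term
  $\cov(G_\gamma,G_{\gamma'})$ is $O(n^{-r})$.  It is zero unless the
  two walks share a directed edge and, between them, use each of their
  directed edges at least twice.

  Suppose such a pair has $v$ distinct vertices and $e$ distinct edges.
  Every vertex has an outgoing edge, so $v\le e\le r$.  The $O(n^{r-1})$
  pairs with $v<r$ contribute $O(1/n)$.  If $v=r$, then each vertex has
  exactly one outgoing edge and each edge is used exactly twice.  Both
  walks must then go around the same directed cycle, once each.  That
  is, $p=q=r$, the vertices of $\gamma$ are distinct, and $\gamma'$ is
  one of the $p$ cyclic shifts of $\gamma$.  These pairs contribute
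  \[
    p\,n(n-1)\cdots(n-p+1)\,n^{-p}=p+O(1/n).
  \]

  The same count applies to the mean, with a single walk of length
  $p=2r$.  The walks with $v=r$ go twice around a cycle of length $r$,
  and for real entries they contribute
  $n(n-1)\cdots(n-r+1)\,n^{-r}=1+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:means} and \ref{T:nonnormal} for
  $V=\mat{\C}$ and $\mat{\R}$]
  In the complex case $e^{i\theta}G$ has the law of $G$, so
  $\E W_p(G)=0$ and $\E[W_p(G)W_q(G)]=0$.  With Lemma \ref{L:ginibre},
  this shows that the real covariance matrix of $W(G)$ is, in both
  cases, within $O(1/n)$ of that of the claimed limit.  Theorem
  \ref{T:nonnormal} now follows from Proposition \ref{P:gaussian} and
  Lemma \ref{L:radial}, using part (2) in the real case and part (3) in
  the complex case.  Theorem \ref{T:means} follows from \eqref{E:means}.
\end{proof}

\section{Rotationally invariant ensembles in $\symmat{\C}$,
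$\symmat{\R}$, and $\asymmat{\R}$}\label{S:hermitian}

After multiplying the antisymmetric matrices by $i$, we have three spaces
of Hermitian matrices, which we distinguish by a parameter $\eta$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$V$ & $\eta$ & $\beta$ & $J$\\
\hline\hline
$\symmat{\C}$ & $0$ & $2$ & $\{1,3,4,\dots,m\}$\\
\hline
$\symmat{\R}$ & $1$ & $1$ & $\{1,3,4,\dots,m\}$\\
\hline
$i\asymmat{\R}$ & $-1$ & $1$ & $\{4,6,\dots,m\}$\\
\hline
\end{tabular}
\end{center}
In each case $W_2(x)=\norm{x}^2$, $s(n+\eta)=2/\beta$, and
$\E[G_{jk}G_{j'k'}]
=(\delta_{jk'}\delta_{kj'}+\eta\,\delta_{jj'}\delta_{kk'})/(n+\eta)$.
Hence for any fixed matrix $y$,
\begin{equation}\label{E:GyG}
  \E[GyG]=\frac{(\tr y)I+\eta\,y^T}{n+\eta}.
\end{equation}
If $\eta\ne0$, then $x^T=\eta x$ for all $x\in V$.  In particular, the
odd traces vanish identically when $\eta=-1$.

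\begin{lemma}\label{L:loop}
  In each of these spaces, $\mu_p:=\E W_p(G)=nc_p+O(1)$ for
  $0\le p\le2m$, and the covariance matrix of $Z(G)$ is
  $A^{-1}B+O(1/n)$.
\end{lemma}

\begin{proof}
  Let $p\ge1$, with $p$ even if $\eta=-1$.  Then $x\mapsto x^{p-1}$ maps
  $V$ to itself, and $\nabla W_p(x)=px^{p-1}$.  For a linear map $L$ of
  $V$, $\E\inprod{LG}{G}$ is $s$ times the trace of $L$.  So by
  \eqref{E:GyG},
  \[
    s\dv(x^{p-1})=\sum_{j+k=p-2}\E\tr(x^jGx^kG)
    =\frac{1}{n+\eta}\sum_{j+k=p-2}
    \bigl(W_j(x)W_k(x)+\eta^{k+1}W_{p-2}(x)\bigr),
  \]
  where $j,k\ge0$.  For a polynomial $g$, \eqref{E:ibp} with
  $\Phi(x)=g(x)x^{p-1}$ thus gives the loop equation
  \begin{equation}\label{E:loop}
    (n+\eta)\,\E[W_p\,g]
    =\sum_{j+k=p-2}\E\bigl[(W_jW_k+\eta^{k+1}W_{p-2})\,g\bigr]
    +\frac2\beta\,\E\inprod{G^{p-1}}{\nabla g}.
  \end{equation}
  Here and below, functions inside expectations are evaluated at $G$.

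  First take $g=1$.  The traces have bounded variance by Lemma
  \ref{L:bounds}, so for even $p\ge2$,
  \[
    (n+\eta)\mu_p=\sum_{j+k=p-2}\mu_j\mu_k+O\bigl(1+\abs{\mu_{p-2}}\bigr).
  \]
  Since $\mu_0=n$, the odd means vanish, and
  $c_p=\sum_{j+k=p-2}c_jc_k$, the first claim follows by induction.

  Next put $Y_j=W_j-\mu_j$ and $Z_j=Y_j-\frac{j\mu_j}{2n}Y_2$, in
  agreement with \eqref{E:Z} for the matrix $G$, and take $g=Z_q$ with
  $q\in J$.  We have $\nabla Z_q(x)=q(x^{q-1}-\frac{\mu_q}{n}x)$, and so
  \[
    \E\inprod{G^{p-1}}{\nabla Z_q}
    =q\Bigl(\mu_{p+q-2}-\frac{\mu_p\mu_q}{n}\Bigr)
    =nq\,(c_{p+q-2}-c_pc_q)+O(1).
  \]
  For $p=2$ the middle expression is exactly zero, and \eqref{E:loop}
  reads $\E[W_2Z_q]=0$.  Consequently, for $0\le j\le m$,
  \[
    \E[W_jZ_q]=\E[Z_jZ_q]=:\gamma_{jq}.
  \]
  By Lemma \ref{L:bounds}, $\gamma_{jq}=O(1)$.  Also $\gamma_{jq}=0$ for
  $j\notin J$, because then $Z_j=0$.  Finally,
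  \[
    \E[W_jW_kZ_q]=\mu_j\gamma_{kq}+\mu_k\gamma_{jq}+\E[Y_jY_kZ_q],
  \]
  and the last term is $O(1)$ by the fourth moment bound in Lemma
  \ref{L:bounds}.  Dividing \eqref{E:loop} by $n$, we obtain for
  $p,q\in J$
  \[
    \gamma_{pq}-2\sum_{j\in J,\ j\le p-2}c_{p-2-j}\,\gamma_{jq}
    =\frac{2q}{\beta}\,(c_{p+q-2}-c_pc_q)+O(1/n).
  \]
  After multiplication by $p$, this says that
  $A[\gamma_{pq}]=B+O(1/n)$.  The second claim follows, since $A$ is
  triangular with nonzero diagonal and does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:hermitian} and
  \ref{T:antisymmetric}, and of the remaining cases of Theorem
  \ref{T:means}]
  Let $V$ be one of the three spaces in the table.  By Lemma
  \ref{L:loop}, $A^{-1}B$ is a limit of covariance matrices, and so is
  symmetric and positive semidefinite.  The $Z_p$ above are centered
  traces, so Proposition \ref{P:gaussian} gives
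  \[
    \abs{\E f(Z(G))-\E f(N_{A^{-1}B})}=O\bigl(M_2(f)/n\bigr).
  \]
  Under $(H_2)$, Lemma \ref{L:radial}(1) lets us replace $G$ by $X$ at a
  cost of $O(M_1(f)/n)$.  This proves Theorem \ref{T:hermitian}.  It
  also proves Theorem \ref{T:antisymmetric}, since $Z(X)=DZ(iX)$ for
  $X\in\asymmat{\R}$.

  Under $(H_1)$, \eqref{E:means} and Lemma \ref{L:loop} give
  $\E W_p(X)=nc_p+O(1)$ in all three spaces.  The two antihermitian
  cases of Theorem \ref{T:means} follow from $W_p(ix)=i^pW_p(x)$.
\end{proof}

\end{document}
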